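\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Remarks{\vspace*{0.05in}\noindent\textbf{Remarks: }}
\newcommand\ff{\mathbb{F}}
\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\cc{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\bfn{{\boldsymbol n}}
\newcommand\bfi{{\boldsymbol i}}
\newcommand\bfu{{\boldsymbol u}}
\newcommand\bfd{{\boldsymbol d}}
\newcommand\floor[1]{\left\lfloor{#1}\right\rfloor}
\newcommand\ceil[1]{\lceil{#1}\rceil}
\newcommand\norm[1]{\|{#1}\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

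\begin{document}
\title{Estimates on the Size of Symbol Weight Subcodes of Reed-Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codes of small symbol weight protect against narrowband noise on powerlines. Chee, Kiah and Purkayastha showed that the words of symbol weight $r\ge n/2$ in a Reed-Solomon code of length $n=q-1$ attain a Gilbert-Varshamov-type bound, and they asked about smaller $r$. We prove that the bound is attained for every symbol weight $1\le r\le k-1$, whenever the dimension $k$ is proportional to $q$, and that no code has a higher asymptotic rate. The result follows from an asymptotic formula for the number of codewords with a given, nearly uniform, composition. In particular, we count the permutation polynomials of degree less than $k$. The previous estimate, due to Konyagin and Pappalardi, requires $k$ to exceed about $0.96q$.
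\end{abstract}

\section{Introduction}
When frequency shift keying is used on a powerline, narrowband noise makes one symbol appear at all time instances. A codeword should therefore not repeat any symbol too often. Vinck \cite{vin00} proposed permutation codes for this channel. Versfeld \emph{et al.} \cite{ver10} asked only for a bound on the largest number of occurrences of a symbol, called the symbol weight, and obtained such codes from Reed-Solomon codes.

Chee, Kiah and Purkayastha \cite{ckp} studied codes of length $n$, distance $d\sim\delta n$ and constant symbol weight $r\sim\rho n$. For an alphabet size $q$ growing with $n$, they proved the Gilbert-Varshamov (GV) type lower bound $1-\rho-\delta$ on the rate, and the upper bound $1-3\rho/2$ for $r\le\min\{d,2n/3\}$. They also showed that the lower bound is attained inside the Reed-Solomon code of length $q-1$ if $r\ge n/2$. This condition forces the Reed-Solomon code to have rate above $1/2$, and it excludes the small symbol weights that the channel calls for. They left the remaining range as an open problem.

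The codewords of the optimal symbol weight $r=1$ are the permutation polynomials. Their enumeration by degree is a problem of Lidl and Mullen \cite{lid88}. Das \cite{das02} and Konyagin and Pappalardi \cite{kon02} treated the degree $q-2$. Konyagin and Pappalardi \cite{kon06} later found the asymptotic count for distances up to $0.03983q$. We know of no extension of that range. The complete weight enumerator, which records all compositions, has been computed for Reed-Solomon codes of dimension two and three \cite{zhu22}.

In this work we solve the problem of \cite{ckp} for Reed-Solomon codes of any positive rate, in any characteristic. For $k\ge\gamma q$, with $\gamma>0$ fixed, and for every $1\le r\le k-1$, the code of dimension $k$ has $q^{k-r}e^{O(q)}$ words of symbol weight $r$. For $r=1$ the number is $q^ke^{-q+o(q)}$. Outside a bounded number of short intervals of $k$, it equals
$$
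\bigl(1+O(e^{-cq})\bigr)\,\frac{q!}{q^{q-k}}\;q^{\floor{(q-2)/(k-1)}}.
$$

Our starting point is a bound on averages over a Reed-Solomon code by a product of Gowers norms. It is due to Nguyen \cite{ngu26}, who used it for leakage-resilient secret sharing (see also the independent work of Sun and Wootters \cite{sun26}). That bound leads to an error $e^{-cq}$ with a small $c$, whereas a random word is a permutation with probability only about $e^{-q}$. Our main new tool is a strengthening of Cauchy's coefficient inequality which recovers the whole factor $e^{-q}$.

The next section fixes notation and states the results that we quote. In Section~\ref{sec:comp} we count the codewords of a given composition. In Section~\ref{sec:sw} we determine the rate of constant symbol weight codes over growing alphabets, and show that subcodes of Reed-Solomon codes attain it.

\section{Preliminaries}
The \emph{composition} of a word is the vector $\bfn=(n_y)$, where $n_y$ counts the occurrences of the symbol $y$. Its \emph{symbol weight} is $\max_y n_y$. Let $A_q^{SW}(n,d,r)$ be the largest size of a $q$-ary code of length $n$ and distance at least $d$ whose words all have symbol weight exactly $r$.

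Except in Theorem~\ref{thm:rate}, we take $q=p^m$ with $p$ prime, and $n=q-1$. Let $\cF_k$ be the space of polynomials over $\ff_q$ of degree less than $k$. Evaluation on $\ff_q^*$ gives the $[n,k,n-k+1]_q$ Reed-Solomon code, and $S(r)$ denotes its set of words of symbol weight $r$. For a composition $\bfn$ of $q$, let $M_k(\bfn)$ count the $f\in\cF_k$ that have composition $\bfn$ when evaluated on all of $\ff_q$. Thus $M_k(\mathbf 1)$ counts permutation polynomials. Any $k$ values of a uniform $f\in\cF_k$ are independent and uniform.

We fix $\gamma>0$ and assume that $\gamma q\le k\le q-1$ and that $q$ is sufficiently large. The positive constants $c,c_0,c_1,\dots$ depend only on $\gamma$, and $c$ may change between occurrences. Put
$$
K=k-1,\qquad D=\floor{\frac{q-2}{K}},\qquad g=(D+1)K-n,\qquad s=2D+2 .
$$
Then $g\ge0$, and $D\ge1$ and $s$ are bounded. We call $k$ \emph{$\gamma$-regular} if, in addition, $g\ge\gamma q/\ln q$. This excludes only intervals of length $O(q/\ln q)$ just above $n/2,n/3,\dots$. For such $k$ we have $s\floor{k/2}\ge(D+1)K\ge q$.

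Let $\qq_q$ be the unramified extension of $\qq_p$ of degree $m$, with ring of integers $W$ and trace $\Tr$. Let $[y]\in W$ be the Teichm\"uller lift of $y\in\ff_q=W/pW$. A composition $\bfn$ of $q$ is \emph{$D$-admissible} if
$$
\sum_{y\in\ff_q}n_y[y]^N\equiv0\pmod{pNW},\qquad N=1,\dots,D.
$$
For $p>D$ this says that $\sum_y n_yy^N=0$ in $\ff_q$. Conditions of this kind go back to Hermite's criterion and to its $p$-adic refinement by Wan \cite{wan93}.

\begin{example}
Let $q$ be odd and $n/3\le K<n/2$, so that $D=2$. Every $f\in\cF_k$ satisfies $\sum_xf(x)=\sum_xf(x)^2=0$, and so does every permutation. A random word does so with probability about $q^{-2}$. One should therefore expect $f$ to be a permutation about $q^2$ times as often as a random word. This is the source of the factor $q^D$ below.
\end{example}

The symbol $\E$ denotes a uniform average, and $\chi(\theta)=e^{2\pi i\theta}$. Let $V$ be a finite $\ff_p$-space. For $z:V\to\cc$ put $\nabla_hz(y)=z(y+h)\overline{z(y)}$. The \emph{Gowers norms} are defined by
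$$
\norm z_{U^j}^{2^j}=\E_{y,h_1,\dots,h_j}\nabla_{h_1}\cdots\nabla_{h_j}z(y).
$$
They are norms for $j\ge2$, and $|\E z|\le\norm z_{U^j}\le\norm z_\infty$. For $P:V\to\mathbb R/\zz$ put $\Delta_hP(y)=P(y+h)-P(y)$. We call $P$ a \emph{phase polynomial} of degree at most $j$ if all its $(j+1)$-fold differences vanish. Multiplication by $\chi(P)$ then preserves the norms $U^{j'}$ with $j'>j$. The \emph{top form} $B(h_1,\dots,h_j)=\Delta_{h_1}\cdots\Delta_{h_j}P$ is multilinear, with values in $p^{-1}\zz/\zz\cong\ff_p$. Hence $pP$ has degree at most $j-1$. By induction, if $P(0)=0$ then $P$ takes values in $\zz[1/p]/\zz=\qq_p/\zz_p$. We also have
\begin{equation}\label{eq:bias}
|\E\chi(P)|^{2^j}\le\bias(B)\triangleq\E\chi(B)=\Pr\{B(\cdot,h_2,\dots,h_j)=0\}.
\end{equation}
For $B\ne0$ this probability is at most $1-2^{1-j}$. So every nonconstant $P$ of degree less than $s$ satisfies
\begin{equation}\label{eq:gap}
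|\E\chi(P)|\le1-c_0.
\end{equation}

The \emph{geometric rank} $\GR(B)$ of a $j$-linear form is the codimension of the variety $\{B(\cdot,h_2,\dots,h_j)=0\}$ over the algebraic closure. It does not depend on which argument is left free \cite{kmz}. Restricting the free argument to a hyperplane removes one equation. Hence restricting any argument to a hyperplane lowers $\GR$ by zero or one.

We use the following four known theorems.

\begin{theorem}[{Eisner and Tao \cite[Theorem 1.1]{eis12}}]\label{thm:et}
For all $s\ge1$ and $\eta>0$ there is $\eta_0>0$, independent of $V$, with the following property. If $\norm z_\infty\le1$ and $\norm z_{U^s}\ge1-\eta_0$, then $\E|z-\chi(P)|\le\eta$ for some phase polynomial $P$ of degree less than $s$.
\end{theorem}

\begin{theorem}[Chen and Ye \cite{che24}, Moshkovitz and Zhu \cite{mos24}]\label{thm:rank}
For $j\ge2$ there is $a_j>0$, independent of $p$, such that every $j$-linear form $B$ over $\ff_p$ has $\bias(B)\le p^{-a_j\GR(B)}$.
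\end{theorem}

\begin{theorem}[{Talagrand \cite[Theorem 4.1.1]{tal95}}]\label{thm:tal}
Let $\omega$ be a random vector with independent coordinates in the closed unit disc of $\cc$. For every closed convex set $\cU$,
$$
\Pr\{\omega\in\cU\}\;\E\exp\bigl(\dist(\omega,\cU)^2/16\bigr)\le1 .
$$
Here $\dist$ is the Euclidean distance, which is at most twice the convex distance of \cite{tal95}.
\end{theorem}

\begin{theorem}[{Stickelberger, see \cite[Chapters 10 and 11]{bew}}]\label{thm:stick}
Let $w$ denote the sum of base-$p$ digits. If $p^{i_1}+\dots+p^{i_j}\equiv\mu\pmod n$ with $1\le\mu<n$, then the Jacobi sum
$$
J_\bfi=\sum_{\substack{h_1,\dots,h_j\in\ff_q^*\\h_1+\dots+h_j=1}}\ \prod_{l=1}^j[h_l]^{-p^{i_l}}\in W
$$
has $p$-adic valuation $(j-w(\mu))/(p-1)$.
\end{theorem}

\section{Asymptotic number of codewords of a given composition}
\label{sec:comp}
Our main result is the following.

\begin{theorem}\label{thm:main}
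For every $\gamma>0$ there is $c>0$ such that the following holds for all sufficiently large prime powers $q$. Let $k$ be $\gamma$-regular and let $\bfn$ be a composition of $q$ with $\prod_yn_y!\le e^{cq}$. If $\bfn$ is $D$-admissible, then
$$
M_k(\bfn)=\bigl(1+O(e^{-cq})\bigr)\,q^{k+D-q}\,\frac{q!}{\prod_yn_y!},
$$
and otherwise $M_k(\bfn)=0$. In particular, there are $(1+O(e^{-cq}))\,q^{k+D-q}q!$ permutation polynomials of degree less than $k$.
\end{theorem}

The plan of the proof is as follows. Lemma~\ref{lem:H} describes a group $H_D$ of phase polynomials whose sum over every codeword vanishes. This group gives a model for the complete weight enumerator. Lemma~\ref{lem:gowers} and Proposition~\ref{prop:char} show that the model is accurate to within $e^{-cq}$ on the unit polydisc. Proposition~\ref{prop:coef} converts this into a relative error for individual coefficients. The two propositions are proved after the theorem.

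Let $H_D$ be the group of functions $\ff_q\to\qq_p/\zz_p$ of the form
$$
P(y)=\sum_{N=1}^D\Tr\Bigl(\frac{\theta_N[y]^N}{pN}\Bigr),\qquad\theta_N\in W.
$$
For any phase polynomial $P$ on $\ff_q$, write $Q_P(f)=\sum_{x\in\ff_q}P(f(x))$.

\begin{lemma}\label{lem:H}
Let $D$ be any fixed positive integer and let $q$ be large. Then $H_D$ consists of $q^D$ phase polynomials of degree at most $D$. A composition is $D$-admissible if and only if $\sum_yn_yP(y)=0$ for all $P\in H_D$. If $D\deg f\le q-2$, then the composition of $f$ is $D$-admissible. In particular, $\mathbf 1$ is $D$-admissible.
\end{lemma}
\begin{IEEEproof}
If $a\equiv b\pmod{pW}$, then $a^N\equiv b^N\pmod{pNW}$. So $[y]$ may be replaced by any lift of $y$ in the definition of $P$, which bounds the degree.

For $\mu\le D$ prime to $p$, let $\nu_\mu$ be maximal with $\mu p^{\nu_\mu}\le D$. The trace is Frobenius invariant, so $H_D$ consists of the sums $\sum_\mu\Tr(\alpha_\mu[y]^\mu)$ with $\alpha_\mu\in p^{-\nu_\mu-1}W/W$. The exponents $\mu p^i$, $0\le i<m$, are distinct modulo $n$. Indeed, a coincidence would give $\mu p^i\equiv\mu'$ with $0<i\le m/2$. Both sides are less than $n$, so $p$ would divide $\mu'$. The $\alpha_\mu$ are therefore determined by $P$, and $|H_D|=\prod_\mu q^{\nu_\mu+1}=q^D$.

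The criterion for admissibility holds because the trace pairing on $W$ is perfect. Finally, lift $f$ to $\tilde f\in W[x]$ of the same degree. For $N\le D$, the polynomial $\tilde f^N$ has degree less than $n$, so
$$
\sum_x[f(x)]^N\equiv\sum_x\tilde f([x])^N=q\tilde f(0)^N\equiv0\pmod{pNW}.
$$
The choice $f(x)=x$ gives the last claim.
\end{IEEEproof}

The next lemma is a form of Nguyen's product bound \cite[Section 5.1]{ngu26}. That paper works over prime fields, so we include the proof.

\begin{lemma}\label{lem:gowers}
Let $k$ be $\gamma$-regular. Let $z_x:\ff_q\to\cc$, $x\in\ff_q$, be bounded by $1$, and let $T\subset\ff_q$ with $|T|\le k/2$. Then
$$
\Bigl|\E_{f\in\cF_k}\prod_{x\in\ff_q}z_x(f(x))\Bigr|\le\prod_{x\in T}\norm{z_x}_{U^s}.
$$
\end{lemma}
\begin{IEEEproof}
Put $T_0=T$ and split its complement into sets $T_1,\dots,T_s$ of size at most $k/2$. Let $G_i(f)=\prod_{x\in T_i}z_x(f(x))$. Then $G_i$ is invariant under $V_i=\{h\in\cF_k:h|_{T_i}=0\}$. Applying the Cauchy-Schwarz inequality along $V_1,\dots,V_s$ in turn removes $G_1,\dots,G_s$ and gives
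$$
|\E\, G_0G_1\cdots G_s|^{2^s}\le\E_{f\in\cF_k,\,h_i\in V_i}\nabla_{h_1}\cdots\nabla_{h_s}G_0(f).
$$
As $|T|+|T_i|\le k$, all values of $f,h_1,\dots,h_s$ on $T$ are independent and uniform. The right side is thus $\prod_{x\in T}\norm{z_x}_{U^s}^{2^s}$.
\end{IEEEproof}

We identify a vector $z=(z_y)_{y\in\ff_q}$ with a function on $\ff_q$, and write $z^\bfn=\prod_yz_y^{n_y}$.

\begin{proposition}\label{prop:coef}
Fix $s\ge2$ and $A\ge1$. Let $\Lambda(z)$ be a complex polynomial of degree at most $q$ such that
\begin{enumerate}
\item[(a)] $|\Lambda(z)|\le1$ whenever $\norm z_\infty\le1$;
\item[(b)] whenever $\norm z_\infty\le2$, $\norm u_\infty\le1$ and $l\ge1$, the coefficient of $\lambda^l$ in $\Lambda(z+\lambda u)$ has modulus at most $A^q\norm u_{U^s}^{l/s}$.
\end{enumerate}
Then the coefficient of $z^\bfn$ in $\Lambda$ has modulus at most $\exp(-|\{y:n_y=1\}|+o(q))$. The term $o(q)$ depends only on $s$ and $A$.
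\end{proposition}

The polynomial $(\E z)^q$ shows that this bound is sharp. The polynomial $\prod_yz_y$ shows that (b) cannot be dropped.

\begin{proposition}\label{prop:char}
There is $c_1>0$ with the following property. Let $k$ be $\gamma$-regular, and let $P\notin H_D$ be a phase polynomial on $\ff_q$ of degree less than $s$ with $P(0)=0$. Let $f$ be uniform among the polynomials in $\cF_k$ with prescribed values on a set $T$, where $|T|\le c_1q$. Then $|\E\chi(Q_P(f))|\le e^{-c_1q}$.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:H}, only admissible compositions occur. Define
$$
\Lambda(z)=\E_{f\in\cF_k}\prod_{x\in\ff_q}z_{f(x)}-\sum_{P'\in H_D}\bigl(\E_y\,z_y\chi(-P'(y))\bigr)^q .
$$
For admissible $\bfn$, the coefficient of $z^\bfn$ in $\Lambda$ is
\begin{equation}\label{eq:coef}
q^{-k}M_k(\bfn)-q^{D-q}\frac{q!}{\prod_yn_y!}.
\end{equation}
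We claim that
\begin{equation}\label{eq:sup}
|\Lambda(z)|\le e^{-c_2q}\qquad\text{for }\norm z_\infty\le1 .
\end{equation}
Choose a constant $0<\theta\le\min\{c_1,\gamma/2\}$ with $\sum_{l\le\theta q}\binom ql2^l\le e^{c_1q/2}$. Then choose $0<\eta\le c_0/2$ with $\eta^\theta\le1/8$, and take $\eta_0$ from Theorem~\ref{thm:et}. If $\norm z_{U^s}<1-\eta_0$, then Lemma~\ref{lem:gowers} gives
$|\Lambda(z)|\le(1-\eta_0)^{\floor{k/2}}+q^D(1-\eta_0)^q$, which suffices.

Otherwise $z=\chi(P)(1+h)$, where $\deg P<s$, $\norm h_\infty\le2$ and $\E|h|\le\eta$. Since $\Lambda$ is homogeneous, we may assume $P(0)=0$. By \eqref{eq:gap}, the terms with $P'\ne P$ contribute at most $q^D(1-c_0/2)^q$. The first term of $\Lambda$ equals
\begin{equation}\label{eq:expand}
\sum_{T\subset\ff_q}\E_f\,\chi(Q_P(f))\prod_{x\in T}h(f(x)).
\end{equation}
If $|T|>\theta q$, we use the independence of $\ceil{\theta q}$ of the values $f(x)$, $x\in T$. These sets $T$ contribute at most $4^q\eta^{\theta q}\le2^{-q}$ in total. If $P\notin H_D$, we condition on $f|_T$ and apply Proposition~\ref{prop:char}. The sets with $|T|\le\theta q$ then contribute at most $e^{-c_1q/2}$. If $P\in H_D$, then $Q_P=0$ on $\cF_k$, and each set with $|T|\le\theta q$ contributes exactly $(\E h)^{|T|}$. In this case \eqref{eq:expand} is $(1+\E h)^q+O(2^{-q})$, and $(1+\E h)^q$ cancels the term $P'=P$. This proves \eqref{eq:sup}.

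Now let $\norm z_\infty\le2$, $\norm u_\infty\le1$ and $1\le l\le q$. Expanding and using Lemma~\ref{lem:gowers}, we bound the coefficient of $\lambda^l$ in $\Lambda(z+\lambda u)$ by
$$
4^q\norm u_{U^s}^{\min\{l,\floor{k/2}\}}+q^D4^q\norm u_{U^s}^l\le5^q\norm u_{U^s}^{l/s}.
$$
So Proposition~\ref{prop:coef} applies to $e^{c_2q}\Lambda$. The number of $y$ with $n_y\ne1$ is $\sum_{n_y\ge2}n_y\le3\sum_y\ln n_y!\le3cq$. Hence \eqref{eq:coef} has modulus at most $e^{-(1+c_2-3c)q+o(q)}$. Its second term has modulus at least $e^{-(1+c)q}$. The theorem follows with $c=c_2/6$.
\end{IEEEproof}

\Remarks
\begin{enumerate}
\item For $D=1$ and $\bfn=\mathbf 1$ the main term is $q!/q^{q-1-k}$, as in \cite{kon06}. That estimate thus holds for every relative distance $\delta<1/2$. Beyond $1/2$ it must be multiplied by $q^{D-1}$.
\item If $k$ is $\gamma$-regular, then $k-1$ is $(\gamma/2)$-regular with the same $D$. Subtracting, we find $(1+O(e^{-cq}))(q-1)q^{K+D-q}q!$ permutation polynomials of degree exactly $K$.
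\end{enumerate}

\subsection{The coefficient bound}
We pass from a value of $\Lambda$ to a coefficient of $\Lambda$ in many small steps. Each step is an average over a random perturbation of $z$. Condition (b) lets us discard most of the cost of this perturbation. The remaining cost is tracked by a smooth weight, in the spirit of Cauchy's method of majorants.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:coef}]
Let $Y=\{y:n_y=1\}$. By Cauchy's formula we may fix the variables outside $Y$ at arbitrary points of the unit circle, and bound the coefficient of $\prod_{y\in Y}z_y$. From now on vectors, sums and products are indexed by $Y$. Inside Gowers norms, vectors are extended by zero. For $0\le t\le1$ put
\begin{equation}\label{eq:psi}
\Psi_t(a,z)=\prod_y\Bigl(a_y+t\frac{\partial}{\partial z_y}\Bigr)\Lambda(z)=\E_w\prod_y(a_y+t\bar w_y)\,\Lambda(z+w),
\end{equation}
where the $w_y$ are independent and uniform on the unit circle. We must bound $\Psi_1(0,0)$.

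\emph{The weight.} Fix $0<\sigma<1/2$. Choose a smooth function $\phi$ on $[0,\infty)$ that is constant near $0$, equals $\ln x$ for $x\ge2$, and satisfies
$$
0\le\phi'(x)\le\min\{1,1/x\},\qquad\phi(0)\le-1+\sigma .
$$
This is possible because $\int_0^2\min\{1,1/x\}\,dx=1+\ln2$. Note that $\phi(x)\ge\max\{\ln x,-1\}$. For $z\in\cc$ let $\kappa(z)=1-\sqrt{|z|^2+\sigma^2}$, and let $\Omega=\{z:\kappa(z)>0\}$. On $\cc\times\Omega$ define
$$
\Phi_t(a,z)=\ln\frac{t+\sigma}{\kappa(z)}+\phi(x),\qquad x=\frac{|a|\,\kappa(z)}{t+\sigma}.
$$
Then
\begin{equation}\label{eq:low}
e^{\Phi_t(a,z)}\ge\max\{|a|,\sigma/e\},\qquad\Phi_1(0,0)\le-1+4\sigma.
\end{equation}
Write the differential of $\Phi_t$ at $(a,z)$ as $\re(\beta\,da+\zeta\,dz)$, and write $\kappa=\kappa(z)$. The function $\kappa(\cdot)$ is $1$-Lipschitz, so
$$
|\beta|=\frac{\kappa\,\phi'(x)}{t+\sigma},\qquad|\zeta|\le\frac{1-x\phi'(x)}{\kappa},\qquad\frac{\partial\Phi_t}{\partial t}=\frac{1-x\phi'(x)}{t+\sigma}\ge|\beta\zeta|.
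$$
In particular $|\beta|/\kappa\le1/\sigma$ and $|\zeta|\kappa\le1$. There is $C=C(\sigma)$ such that, for $0\le t\le t+\tau\le1$ and $|\alpha|,|v|\le1/2$,
\begin{align}
\Phi_{t+\tau}(a,z)&\ge\Phi_t(a,z)+\tau|\beta\zeta|-C\tau^2,\label{eq:time}\\
\Phi_t(a+\alpha/\kappa,z+\kappa v)&\le\Phi_t(a,z)+\re(\beta\alpha/\kappa+\zeta\kappa v)+C(|\alpha|^2+|v|^2).\label{eq:space}
\end{align}
Both follow from Taylor's theorem. For \eqref{eq:time}, the second derivative in $t$ is bounded because $1-x\phi'(x)=0$ for $x\ge2$. For \eqref{eq:space}, put $b=a\kappa+\alpha$ and $\tilde\kappa=\kappa(z+\kappa v)/\kappa\in[1/2,3/2]$. The first two derivatives of $\tilde\kappa$ in $v$ are bounded by $1/\sigma$. Up to a constant, the left side of \eqref{eq:space} is $-\ln\tilde\kappa+\phi(|b|\tilde\kappa/(t+\sigma))$. Its second derivatives are bounded for $|b|\le6$, since $\phi(|\cdot|)$ is smooth on $\cc$. For $|b|\ge6$ it is $\ln|b|$ plus a constant.

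\emph{One step.} Let $\Gamma_t\ge1$ be the least number such that
$$
|\Psi_t(a,z)|\le\Gamma_t\exp\sum_y\Phi_t(a_y,z_y)\qquad\text{on }\cc^Y\times\Omega^Y.
$$
By (a) and \eqref{eq:low}, $\Gamma_0=1$. Let $\varepsilon\le1/6$ be the reciprocal of an integer, with $64C\varepsilon^2\le1$, and put $\tau=\varepsilon^3$. We show that, for some $C'=C'(\sigma)$,
\begin{equation}\label{eq:step}
\Gamma_{t+\tau}\le\Gamma_t\exp\bigl(C'\varepsilon^4q+o(q)\bigr).
\end{equation}
Here $o(q)$ may also depend on $\sigma$ and $\varepsilon$.

Fix $(a,z)$, and let $\kappa_y,\beta_y,\zeta_y$ be the quantities above at $(a_y,z_y)$ and time $t$. For a polynomial $\psi$ in one variable, any $\zeta\in\cc$, and $v$ uniform on a circle about $0$, Cauchy's formula gives
$$
a\psi(z)+(t+\tau)\psi'(z)=\E_v\,e^{-\zeta v}\bigl((a+\tau\zeta+\tau/v)\psi(z+v)+t\psi'(z+v)\bigr).
$$
Apply this in each variable with $v=\varepsilon\kappa_y\omega_y$, where the $\omega_y$ are independent and uniform on the unit circle. With products of vectors taken coordinatewise, we get
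\begin{equation}\label{eq:rep}
\Psi_{t+\tau}(a,z)=\E_\omega\exp\Bigl(-\varepsilon\sum_y\zeta_y\kappa_y\omega_y\Bigr)\Psi_t(a',z+\varepsilon\kappa\omega),
\end{equation}
where $a'_y=a_y+\alpha_y/\kappa_y$ and $\alpha_y=\tau\zeta_y\kappa_y+\varepsilon^2\bar\omega_y$. Note that $|\alpha_y|\le2\varepsilon^2$.

Consider the closed convex set
$$
\cU=\Bigl\{u:\ \norm u_\infty\le1,\ \ \norm{\kappa u}_{U^s}^{2^s}\le q^{-1/2},\ \ \Bigl|\sum_y\zeta_y\kappa_yu_y\Bigr|\le q^{2/3}\Bigr\}.
$$
A term of $\norm{\kappa\omega}_{U^s}^{2^s}$ has mean zero unless some nonempty subsum of $h_1,\dots,h_s$ vanishes. So $\E\norm{\kappa\omega}_{U^s}^{2^s}\le2^s/q$. Also $\E|\sum\zeta_y\kappa_y\omega_y|^2\le q$. Markov's inequality gives $\Pr\{\omega\in\cU\}\ge1/2$. Write $\omega=u+\xi$, where $u$ is the point of $\cU$ nearest to $\omega$. Then $|\xi_y|\le2$, and Theorem~\ref{thm:tal} gives
\begin{equation}\label{eq:conc}
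\E\exp\Bigl(\frac1{16}\sum_y|\xi_y|^2\Bigr)\le2 .
\end{equation}

For fixed $\omega$, consider $R(\lambda)=\Psi_t(a',z+\varepsilon\kappa\xi+\lambda\varepsilon\kappa u)=\sum_{l\le q}R_l\lambda^l$. For $|\lambda|\le\varepsilon$, apply \eqref{eq:space} with $v=\varepsilon\xi_y+\lambda\varepsilon u_y$. The sum of the weights $\Phi_t$ at the argument of $\Psi_t$ is at most
$$
F=\sum_y\Bigl(\Phi_t(a_y,z_y)+\re\frac{\beta_y\alpha_y}{\kappa_y}+\varepsilon\re(\zeta_y\kappa_y\xi_y)+2C\varepsilon^2|\xi_y|^2\Bigr)+6C\varepsilon^4q+q^{2/3}.
$$
Cauchy's inequality gives $|R_l|\le\varepsilon^{-l}\Gamma_te^F$. The terms with $l\le q/\sqrt{\ln q}$ therefore sum to at most $\Gamma_te^{F+o(q)}$. For larger $l$ we use \eqref{eq:psi}, (b) and \eqref{eq:low}:
$$
|R_l|\le A^q\norm{\kappa u}_{U^s}^{l/s}\prod_y(|a'_y|+1)\le\bigl(A(1+e/\sigma)\bigr)^q\exp\Bigl(-\frac{q\sqrt{\ln q}}{s2^{s+1}}\Bigr)e^F\le e^F.
$$
Thus $|R(1)|\le\Gamma_te^{F+o(q)}$. The exponential factor in \eqref{eq:rep} has modulus at most $\exp(-\varepsilon\sum\re(\zeta_y\kappa_y\xi_y)+q^{2/3})$, so the terms linear in $\xi$ cancel. We are left with
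\begin{align*}
|\Psi_{t+\tau}(a,z)|&\le\Gamma_t\exp\Bigl(\sum_y\bigl(\Phi_t(a_y,z_y)+\tau|\beta_y\zeta_y|\bigr)+6C\varepsilon^4q+o(q)\Bigr)\\
&\qquad\times\E_\omega\exp\Bigl(\varepsilon^2\sum_y\re\frac{\beta_y\bar\omega_y}{\kappa_y}+2C\varepsilon^2\sum_y|\xi_y|^2\Bigr).
\end{align*}
By the Cauchy-Schwarz inequality, Hoeffding's lemma and \eqref{eq:conc}, the last expectation is at most $\sqrt2\exp(\varepsilon^4q/\sigma^2)$. Now \eqref{eq:time} gives \eqref{eq:step}.

\emph{Iteration.} After $\varepsilon^{-3}$ steps we have $\Gamma_1\le\exp(C'\varepsilon q+o(q))$. By \eqref{eq:low},
$$
|\Psi_1(0,0)|\le\exp\bigl(-|Y|+4\sigma q+C'\varepsilon q+o(q)\bigr).
$$
Taking first $\sigma$ and then $\varepsilon$ arbitrarily small completes the proof.
\end{IEEEproof}

\subsection{The character sum bound}
We bound the geometric rank of the top form of $Q_P$ by finding a simple form inside it. For $j\ge2$ and a finite set $Z$ of integers, let
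$$
R_Z=\sum_{\substack{t_1,\dots,t_j\in Z\\t_2+\dots+t_j=(j-1)t_1}}X^{(1)}_{t_1}\cdots X^{(j)}_{t_j}.
$$
The next lemma uses quadratic weights, as in Strassen's degenerations \cite{str87}.

\begin{lemma}\label{lem:diag}
A direct sum of $b$ nonzero multiples of $R_Z$ has geometric rank at least $b|Z|$.
\end{lemma}
\begin{IEEEproof}
Take a graded monomial order in which, within a degree, a smaller sum of squared subscripts comes first. By strict convexity, the derivative of $R_Z$ with respect to $X^{(1)}_t$ has leading monomial $X^{(2)}_t\cdots X^{(j)}_t$. In the direct sum, these $b|Z|$ monomials are pairwise coprime. The initial ideal, and hence the ideal of the derivatives, has codimension at least $b|Z|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:char}]
\emph{The top form of $P$.} Since $n$ is a unit in $W$, there is a unique expansion
$$
P(y)=\sum_{\mu=1}^n\alpha_\mu[y]^\mu,\qquad\alpha_\mu=\frac1n\sum_{y\ne0}[y]^{-\mu}P(y)\in\qq_q/W .
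$$
The Frobenius map sends $\alpha_\mu$ to $\alpha_{p\mu}$, with subscripts modulo $n$. Thus the order of $\alpha_\mu$ is unchanged by a cyclic shift of the $m$ base-$p$ digits of $\mu$. Subtracting an element of $H_D$ from $P$ does not change $Q_P$ on $\cF_k$, and it leaves $P$ nonzero and of degree less than $s$. By the description of $H_D$ in the proof of Lemma~\ref{lem:H}, we may therefore assume that
\begin{equation}\label{eq:normal}
\text{if $p\nmid\mu$ and $\alpha_\mu$ has order $p^{\nu+1}$ with $\nu\ge0$, then $\mu p^\nu>D$.}
\end{equation}

Let $j$ be the degree of $P$, so $1\le j<s$. Its top form is nonzero and can be written as
$$
B(h_1,\dots,h_j)=\sum_{\bfi\in(\zz/m\zz)^j}\beta_\bfi\prod_lh_l^{p^{i_l}},\qquad\beta_\bfi\in\ff_q\cong p^{-1}W/W .
$$
Multiply by $\prod_l[h_l]^{-p^{i_l}}$ and sum over $(\ff_q^*)^j$. Among the terms of $\Delta_{h_1}\cdots\Delta_{h_j}P(0)$, only $P(h_1+\dots+h_j)$ survives. Grouping by the value of $h_1+\dots+h_j$ gives
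\begin{equation}\label{eq:jacobi}
n^{j-1}\beta_\bfi=J_\bfi\,\alpha_\mu,\qquad\mu\equiv\sum_lp^{i_l}\pmod n.
\end{equation}
Here $w(\mu)\le j<m(p-1)$ for large $q$. So $\mu\ne n$, and Theorem~\ref{thm:stick} applies.

Call $\mu$ \emph{leading} if it arises from some $\bfi$ with $\beta_\bfi\ne0$. Since $p\beta_\bfi=0$, the order of $\alpha_\mu$ is then $p^{\nu+1}$, where $j=w(\mu)+\nu(p-1)$. By \eqref{eq:jacobi} again, $\beta_{\bfi'}\ne0$ for \emph{every} $\bfi'$ that gives rise to $\mu$ or to a cyclic shift of $\mu$.

Shift a leading $\mu$ so that its last digit is nonzero and a longest cyclic run of zeros is at the top. Consecutive nonzero digits are then at most $m/2$ places apart. By \eqref{eq:normal}, $N=\mu p^\nu\ge D+1$. Write $N$ as a sum of $w(\mu)$ powers of $p$. Then split a smallest term into $p$ equal terms, and do so $\nu$ times. We obtain
\begin{equation}\label{eq:b}
N=b_1+\dots+b_j,\qquad1=b_1\le\dots\le b_j,\qquad b_l=p^{i_l},\qquad b_l/b_{l-1}\le s\sqrt q .
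\end{equation}
The last bound uses that $p\le j<s$ if $\nu\ge1$. For this $\bfi$ we have $\beta_\bfi\ne0$. Also $j\ge2$, because $N\ge2$.

\emph{The top form of $Q_P$.} The polynomial $f$ ranges over a coset of $V=\{h\in\cF_k:h|_T=0\}$. On it $Q_P$ has top form
$\cT(f_1,\dots,f_j)=\sum_xB(f_1(x),\dots,f_j(x))$, with $f_l\in V$. By \eqref{eq:bias} and Theorem~\ref{thm:rank}, it suffices to show that
\begin{equation}\label{eq:goal}
\GR(\cT)\ln p\ge cq
\end{equation}
whenever $|T|/q$ is sufficiently small.

Extend scalars from $\ff_p$ to its algebraic closure. The functionals $X_{u,i}$ that send a polynomial to the $p^i$-th power of its $u$-th coefficient are then coordinates on $\cF_k$. Here $0\le u\le K$ and $i\in\zz/m\zz$. The space $V$ becomes $\bigoplus_iV_i$, where $V_i$ is cut out in the coordinates $(X_{u,i})_u$ by the $|T|$ equations $\sum_uX_{u,i}x^{up^i}=0$, $x\in T$. Summing over $x$ gives $\cT=-\sum_\bfi\beta_\bfi\cT_\bfi$, where
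$$
\cT_\bfi=\sum_{\bfu}\prod_lX^{(l)}_{u_l,i_l},
$$
and $\bfu$ runs over the nonzero vectors in $\{0,\dots,K\}^j$ with $\sum_lp^{i_l}u_l\equiv0\pmod n$. Restricting the $l$-th argument to $V_{i_l}$ isolates $\cT_\bfi$. We distinguish two cases.

\emph{Case 1: some leading $\mu$ gives $NK\ge n+K/2$.} Take $\bfi$ from \eqref{eq:b}. We first count the terms of $\cT_\bfi$. Put $\Theta=NK/n\ge1+1/s$ and $\varepsilon=1/(3s+3)$. The interval $[3\varepsilon\Theta,(1-3\varepsilon)\Theta]$ contains at least $\Theta/4$ integers. Indeed, it contains $1$ if $\Theta\le4$, and its length is always at least $3\Theta/5$. For such an integer $v$, let $\theta=v/\Theta$. Choose integers $u_j,\dots,u_2$ in turn so that
$$
\Bigl|\sum_{l'\ge l}b_{l'}(u_{l'}-\theta K)\Bigr|\le\varepsilon Kb_{l-1},\qquad l=j,\dots,2,
$$
and set $u_1=vn-\sum_{l\ge2}b_lu_l$. By \eqref{eq:b}, there are at least $\varepsilon Kb_{l-1}/b_l$ choices for $u_l$. Every $u_l$, including $u_1$, is within $2\varepsilon K$ of $\theta K$, and so lies in $[1,K]$. Thus $\sum b_lu_l\equiv0\pmod n$ has at least
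$$
\frac\Theta4\cdot\frac{(\varepsilon K)^{j-1}}{N}\ge cn^{j-1}
$$
solutions in $[1,K]^j$.

The solutions in $(\zz/n\zz)^j$ form a group of order $n^{j-1}$, which contains $\bfd=(1-j,b_2^{-1},\dots,b_j^{-1})$. By averaging, there are a solution $\bfu^0$ and a set $Z\subset[0,n/j)$ of at least $cn/j$ integers such that $\bfu^0+t\bfd\in[1,K]^j$ for all $t\in Z$. In the $l$-th argument, keep only the variables with $u=u^0_l+t_ld_l$, $t_l\in Z$. These are distinct. The congruence becomes $t_2+\dots+t_j\equiv(j-1)t_1$, which is an equality since both sides lie in $[0,n)$. So, before the equations from $T$ are imposed, $\cT_\bfi$ restricts to $R_Z$. Those equations lower the rank by at most $j|T|$. Lemma~\ref{lem:diag} gives $\GR(\cT)\ge|Z|-j|T|$, and \eqref{eq:goal} follows.

\emph{Case 2: every leading $\mu$ gives $NK<n+K/2$.} Then $N=D+1$ and $g<K/2$. All leading exponents are cyclic shifts of one $\mu\le D+1$. Take $\bfi$ from \eqref{eq:b}. As $NK<2n$, the congruence defining $\cT_\bfi$ says that $\sum b_l(K-u_l)=g$. So $\cT_\bfi$ involves only the top $g+1$ coefficients. If $|T|\le K/2$, these are unconstrained on $V$, which consists of the multiples of $\prod_{a\in T}(x-a)$ in $\cF_k$. Let $Z=[0,g/(jb_j)]\cap\zz$, and keep the variables with
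$$
K-u_1=g-(j-1)b_jt_1,\qquad K-u_l=(b_j/b_l)t_l\quad(l\ge2),\qquad t_l\in Z.
$$
This restricts $\cT_\bfi$ to $R_Z$, and $|Z|\ge g/s^2$. The same holds for each shift $\bfi+\iota=(i_l+\iota)_l$, and $\beta_{\bfi+\iota}\ne0$.

Let $I$ consist of the first $\max\{1,\floor{m/(2s)}\}$ nonnegative multiples of $2s$. Restrict the $l$-th argument of $\cT$ to $\bigoplus_{\iota\in I}V_{i_l+\iota}$. Suppose that $\iota_1,\dots,\iota_j\in I$ are not all equal. Since $N<p^s$, the number $\sum_lb_lp^{\iota_l}$ has two nonzero digits at cyclic distance more than $s$. It is therefore not a shift of $\mu$, and the corresponding coefficient $\beta$ vanishes. The restriction is thus the direct sum of the forms $-\beta_{\bfi+\iota}\cT_{\bfi+\iota}$, $\iota\in I$. Lemma~\ref{lem:diag} gives $\GR(\cT)\ge|I||Z|\ge mg/(4s^3)$. Finally $mg\ln p=g\ln q\ge\gamma q$, which proves \eqref{eq:goal}.
\end{IEEEproof}

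\section{Asymptotic size of symbol weight codes}
\label{sec:sw}
We first observe that the gap between the bounds of \cite{ckp} for growing alphabets is closed by an elementary shortening argument.

\begin{theorem}\label{thm:rate}
For all $q,n,d$ and $\ceil{n/q}\le r\le n$,
\begin{equation}\label{eq:upper}
A_q^{SW}(n,d,r)\le q\binom nrq^{\max\{0,\,n-r-d+1\}}.
\end{equation}
If $q=\theta n^\epsilon$ with $\theta>0$ and $0<\epsilon\le1$ fixed, $r/n\to\rho$ and $d/n\to\delta\in(0,1)$, then
$$
\lim_{n\to\infty}\frac1n\log_qA_q^{SW}(n,d,r)=\max\{0,1-\rho-\delta\}.
$$
\end{theorem}
\begin{IEEEproof}
Classify the codewords by a most frequent symbol and its $r$ positions. Deleting these positions preserves distances within a class, so the Singleton bound gives \eqref{eq:upper}. Since $q\binom nr=q^{o(n)}$, the upper bound on the rate follows. The lower bound is the GV-type bound of \cite[Section IV]{ckp}.
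\end{IEEEproof}

\subsection{Subcodes of Reed-Solomon codes}
We now remove the hypothesis $r\ge n/2$ from the theorem on Reed-Solomon codes in \cite[Section VI]{ckp}. No regularity of $k$ is needed.

\begin{theorem}\label{thm:rs}
Fix $\gamma>0$. As $q\to\infty$ through prime powers, uniformly for $\gamma q\le k\le q-1$ and $1\le r\le k-1$,
$$
e^{-q-o(q)}\,q^{k-r}\le|S(r)|\le q\binom nrq^{k-r},\qquad\text{and}\qquad|S(1)|=q^ke^{-q+o(q)}.
$$
Hence, if $r/n\to\rho$ and $(n-k+1)/n\to\delta<1$, then $S(r)$ has the optimal rate
$$
\lim_{n\to\infty}\frac1n\log_q|S(r)|=1-\rho-\delta .
$$
\end{theorem}

Two lemmas are needed. The first deals with irregular $k$, and the second supplies admissible compositions of small symbol weight.

\begin{lemma}\label{lem:allk}
Let $\gamma q\le k\le q-1$. If $\bfn$ is $(D+1)$-admissible and $\prod_yn_y!=e^{o(q)}$, then $M_k(\bfn)=q^ke^{-q+o(q)}$.
\end{lemma}
\begin{IEEEproof}
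Fix $0<\varepsilon<\gamma/2$. If $k$ is $\varepsilon$-regular, apply Theorem~\ref{thm:main}. Otherwise put $k^-=1+\floor{(q-2)/(D+1)}$ and $k^+=k+\ceil{\varepsilon q/\ln q}$. For large $q$ both are $\varepsilon$-regular, with parameters $D+1$ and $D$ respectively. Both are within $1+\varepsilon q/\ln q$ of $k$. Since $M_{k^-}(\bfn)\le M_k(\bfn)\le M_{k^+}(\bfn)$, Theorem~\ref{thm:main} gives the claim up to a factor $e^{\varepsilon q}$. Now let $\varepsilon\to0$.
\end{IEEEproof}

\begin{lemma}\label{lem:exist}
For $2\le r<\ln q$ there is a $(D+1)$-admissible composition with $n_0=r$, with $n_y\le2$ for $y\ne0$, and with $\prod_yn_y!=e^{O(\ln^2q)}$.
\end{lemma}
\begin{IEEEproof}
Let $t=\ceil{\ln^2q}$, and fix $Y\subset\ff_q$ with $0\in Y$ and $|Y|=r+t$. Take each element outside $Y$ once, $r$ zeros, and independent uniform elements $y_1,\dots,y_t$. By Lemma~\ref{lem:H}, the resulting composition is admissible exactly when $\sum_iP(y_i)=\sum_{y\in Y}P(y)$ for all $P\in H_{D+1}$. By orthogonality and \eqref{eq:gap}, this event has probability
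$$
q^{-D-1}+O\bigl((1-c_0)^{t-2}\bigr)=(1+o(1))q^{-D-1},
$$
even when two of the $y_i$ are prescribed. Conditioned on this event, the $y_i$ are therefore distinct and nonzero with probability $1-O(t^2/q)$. Any such choice has the required properties.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rs}]
The upper bound is \eqref{eq:upper}. For the other claims we consider four ranges of $r$.

Let $r=1$. Every $f\in\cF_k$ satisfies $\sum_xf(x)=0=\sum_yy$. If $f$ is injective on $\ff_q^*$, then $f(0)$ must be the missing value. Thus $|S(1)|=M_k(\mathbf 1)$, and Lemma~\ref{lem:allk} applies.

Let $2\le r<\ln q$. By Lemma~\ref{lem:allk}, there are $q^ke^{-q+o(q)}$ polynomials with the composition of Lemma~\ref{lem:exist}. This set is invariant under $f(x)\mapsto f(x+a)$, so a fraction $1-r/q$ of its members have $f(0)\ne0$. These have symbol weight exactly $r$ on $\ff_q^*$.

Let $r\ge\ln q$ and $k-r\ge\ln q$, and put $t=\ceil{\ln q}$. Fix $T\subset\ff_q^*$ of size $r$, and choose $f\in\cF_k$ uniformly subject to $f|_T=0$. Any $t$ of its other values are independent and uniform. By the third Bonferroni inequality, $f$ has no further zero with probability at least $1/3-o(1)$. Some nonzero value occurs $t$ or more times with probability at most $q\binom qtq^{-t}\le q/t!=o(1)$. Hence $|S(r)|\ge q^{k-r}/4$.

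Finally, let $k-r<\ln q$. Then $e^{-q}q^{k-r}<1$, so one codeword suffices. The polynomial $\prod_{a\in T}(x-a)$, with $T\subset\ff_q^*$ of size $r$, has symbol weight exactly $r$.
\end{IEEEproof}

\subsection{Discussion}
The route suggested in \cite{ckp} was a conjecture on multiples of irreducible polynomials, which would have covered $r\ge(k-1)/2$. Theorem~\ref{thm:rs} neither uses nor proves that conjecture. Our argument is a counting argument for large $q$. It gives no efficient encoder for $S(1)$, and it does not improve the bounds for a fixed alphabet.

\section{Conclusion}
We obtained an asymptotic formula for the number of Reed-Solomon codewords with a nearly uniform composition, and with it the number of permutation polynomials whose degree is proportional to $q$. As a consequence, a Reed-Solomon code of length $q-1$ and positive rate contains a constant symbol weight subcode of asymptotically optimal rate for each symbol weight from $1$ to $k-1$. Two cases remain open: dimensions $k=o(q)$, and a precise asymptotic formula in the short intervals of irregular $k$.

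\end{document}
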